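\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ITP}{\mathrm{ITP}}
\newcommand{\rad}{\mathrm{rad}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\area}{area}

\title{A Short Probabilistic Analysis of Iterated Tour Partitioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider capacitated vehicle routing with $n$ unit-demand customers drawn independently and uniformly from the unit square, and vehicles of capacity $k$. Mathieu and Zhou proved two theorems about the iterated tour partitioning (ITP) algorithm on such instances, both holding asymptotically almost surely. For $k=\sqrt n$, the algorithm can miss the optimum by a factor $1+c_0$, even when it starts from a nearly optimal traveling salesman tour. For every $k$, it is within a factor $0.915+\alpha$ of the optimum when it starts from an $\alpha$-approximate tour.

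We give short proofs of both theorems. The first proof reroutes the customers of one thin rectangle, and it works for every depot. The second pairs each customer with the one half a route away and then applies Chebyshev's inequality. It gives $0.91+\alpha$ without any limit theorem or numerical optimization.
\end{abstract}

\section{Introduction}

\paragraph{The Problem.}
An instance of the unit-demand Euclidean \emph{capacitated vehicle routing problem (CVRP)} consists of a set $V$ of $n$ \emph{customers} in the plane, a \emph{depot} $O$, and an integer \emph{capacity} $k$. A \emph{route} is a closed walk from the depot that serves at most $k$ customers. We seek routes that serve all of $V$ and whose total length is as small as possible.

\paragraph{The Algorithm.}
\emph{Iterated tour partitioning (ITP)}, due to Haimovich and Rinnooy Kan~\cite{HR} and Altinkemer and Gavish~\cite{AG}, takes a traveling salesman tour and interrupts it with a return to the depot after every $k$ customers. If the tour is an $\alpha$-approximation, then the resulting routes are a $(1+\alpha)$-approximation.

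\paragraph{Random Instances.}
Let the customers be independent and uniform in $[0,1]^2$, and let the depot be fixed as $n$ grows. We write \emph{a.a.s.}\ (asymptotically almost surely) for ``with probability tending to $1$ as $n\to\infty$''. Haimovich and Rinnooy Kan showed that ITP with a near-optimal tour is near-optimal when $k/\sqrt n$ tends to $0$ or to $\infty$, and asked what happens in between. Mathieu and Zhou~\cite{MZ} answered with a lower bound and an upper bound on the approximation ratio. We reprove both, each in a slightly stronger form.

\begin{theorem}\label{thm:lower}
Fix any depot $O\in\mathbb R^2$. Let $V$ consist of $n$ independent uniform points of $[0,1]^2$, and let $k=\lfloor\sqrt n\rfloor$. There are a constant $c_0>0$ and a traveling salesman tour $T$ on $V\cup\{O\}$ with the following property. For every constant $\alpha>1$, a.a.s., $T$ is $\alpha$-approximate and ITP applied to $T$ has approximation ratio at least $1+c_0$.
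\end{theorem}

Theorem~1 of~\cite{MZ} is this statement for one particular depot, namely $(\frac12,-1000)$.

\begin{theorem}\label{thm:upper}
Fix any depot $O\in\mathbb R^2$, and let $V$ consist of $n$ independent uniform points of $[0,1]^2$. A.a.s., for every integer $k\in[1,n]$, every $\alpha\ge1$, and every $\alpha$-approximate traveling salesman tour $T$ on $V\cup\{O\}$, ITP applied to $T$ has approximation ratio at most $0.91+\alpha$.
\end{theorem}

Theorem~2 of~\cite{MZ} has $0.915$ in place of $0.91$. We prove Theorem~\ref{thm:lower} in Section~\ref{sec:lower} and Theorem~\ref{thm:upper} in Section~\ref{sec:upper}. The only outside result they need, beyond elementary probability, is the Beardwood--Halton--Hammersley theorem, and only Theorem~\ref{thm:lower} needs it.

\subsection{Other Related Work}

\paragraph{Probabilistic Analyses.}
Bompadre, Dror, and Orlin~\cite{BDO07} obtained the upper bound $0.995+\alpha$ before~\cite{MZ}. Later, Nie and Zhou~\cite{NZ} proved a ratio of $1.55$ for a sweep algorithm, and observed that their analysis applies to ITP as well. Their constant is better than ours. Their proof patches together the parts of the routes outside a disk, applies the Beardwood--Halton--Hammersley theorem to that region, and verifies two inequalities by validated numerics. None of these steps occurs in our proof of Theorem~\ref{thm:upper}. For Theorem~\ref{thm:lower}, we know of no earlier proof other than that of~\cite{MZ}.

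\paragraph{Lower Bounds on the Optimal Cost.}
The closest relative of our Lemma~\ref{lem:structure} is the Structure Theorem of M\"omke and Zhou~\cite{MoZ}. It says that in graphic metrics the optimum exceeds the radial cost (Section~\ref{sec:prelim}) by at least $\frac n2-\frac n{2k^2}$. Lemma~\ref{lem:structure} is an analogue for arbitrary metrics, with a different proof. Sharpening the radial bound by using the positions of customers along a route is also an established idea; see~\cite{BDO06,ZX}.

\paragraph{Approximation Schemes.}
A recent preprint of Friggstad, Grandoni, Mousavi, Ren, and Salavatipour~\cite{FGMRS} announces a polynomial-time approximation scheme for the Euclidean CVRP. The theorems above concern the specific algorithm ITP and do not rely on it.

\subsection{Overview of Techniques}

For Theorem~\ref{thm:lower}, we keep the plan of~\cite{MZ} and its key idea: a vehicle can serve customers cheaply on the way to its destination. (A similar effect underlies Daganzo's heuristic analysis with elongated zones~\cite{Dag}.) In~\cite{MZ}, the idea is carried out with $\Theta(\sqrt n)$ rectangles of three types, each tour is costed separately, and the net gain is positive thanks to a numerical lower bound on the traveling salesman constant.

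We use two rectangles, which do not depend on $n$. The vehicles bound for one of them pick up the customers of the other, much thinner, one. The dimensions are powers of a small constant $\eps$, chosen so that the saving has order $\eps^6\sqrt n$ and every loss has order $\eps^7\sqrt n$. No constants have to be compared. The tour $T$ comes from Karp's partitioning~\cite{Karp}, as in~\cite{MZ}, but a constant number of cells suffices.

For Theorem~\ref{thm:upper}, the analysis in~\cite{MZ} combines two bounds on each route, invokes a law of large numbers for nearest neighbors~\cite{PY}, maximizes a function numerically, and uses a numerical upper bound on the traveling salesman constant. We observe instead that a route pays for reaching one customer, for returning from another, and for all the edges in between. If the two customers are half a route apart, then averaging yields the radial cost plus half of the edges. A second-moment bound shows that these edges cannot be too short.

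\section{Notations and Preliminaries}\label{sec:prelim}

We write $\delta$ for the Euclidean distance, $\ell(x)=\delta(O,x)$, and $t_+=\max(t,0)$. For $U\subseteq V$, let $\tau(U)$ be the cost of an optimal traveling salesman tour on $U\cup\{O\}$, and define the \emph{radial cost}
\[\rad(U)=\frac2k\sum_{x\in U}\ell(x).\]
We abbreviate $\tau=\tau(V)$ and $\rad=\rad(V)$, and denote the optimal cost of the CVRP by $\OPT$. We have $\OPT\ge\tau$, by concatenating the routes. We also have $\OPT\ge\rad$, since a route costs at least $2\ell(x)$ for each of its at most $k$ customers $x$. Both bounds are from~\cite{HR}.

\paragraph{Tour Partitioning.}
Let $T=(O,x_1,\dots,x_n,O)$ be a traveling salesman tour. For $1\le j<n$, \emph{cutting} the edge $x_jx_{j+1}$ means replacing it by a passage through $O$. This adds
\[w_j=\ell(x_j)+\ell(x_{j+1})-\delta(x_j,x_{j+1})\ge0\]
to the cost. For $1\le i\le k$, the solution $S_i$ is obtained by cutting all edges with $j\equiv i\pmod k$. The algorithm returns the cheapest $S_i$, whose cost we denote by $\ITP(T)$.

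\begin{lemma}[\cite{AG}]\label{lem:itp}
For any customers and any capacity $k\ge1$, ITP uses at most $n/k+2$ routes, and $\ITP(T)\le\rad+(1-\frac1k)\cost(T)$.
\end{lemma}

\begin{proof}
Each $S_i$ has at most $n/k+1$ cuts. The average cost of the $S_i$ is $\cost(T)+\frac1k\sum_jw_j$, and $\sum_jw_j=2\sum_{x\in V}\ell(x)-\cost(T)$.
\end{proof}

\paragraph{Random Traveling Salesman Tours.}
For random quantities, $o(1)$ denotes a term that tends to $0$ in probability.

\begin{lemma}[Beardwood, Halton, and Hammersley~\cite{BHH}]\label{lem:bhh}
There is a constant $\beta>0$ such that, for every bounded measurable set $R\subset\mathbb R^2$ of positive area, the shortest tour through $N$ independent uniform points of $R$ has length $(\beta+o(1))\sqrt{N\area(R)}$ as $N\to\infty$.
\end{lemma}

Fix such a set $R\subseteq[0,1]^2$. Given their number, the customers in $R$ are independent and uniform in $R$, and adding the depot changes the optimal tour cost by $O(1)$. Hence
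\begin{equation}\label{eq:bhh}
|V\cap R|=(\area(R)+o(1))\,n
\qquad\text{and}\qquad
\tau(V\cap R)=(\beta\area(R)+o(1))\sqrt n.
\end{equation}

\section{Lower Bound on the Approximation Ratio}\label{sec:lower}

In this section $k=\lfloor\sqrt n\rfloor$, so $\rad=O(\sqrt n)$. Theorem~\ref{thm:lower} follows by comparing both $\OPT$ and $\ITP(T)$ with $\rad+\beta\sqrt n$.

\begin{lemma}\label{lem:opt}
There is a constant $c_1>0$ such that $\OPT\le\rad+(\beta-c_1)\sqrt n$, a.a.s.
\end{lemma}

\begin{lemma}\label{lem:tight}
For every fixed integer $g\ge1$, there is a traveling salesman tour $T$ on $V\cup\{O\}$ such that $\cost(T)=(1+o(1))\tau$ and $\ITP(T)\ge\rad+(\beta-5/g)\sqrt n$, a.a.s.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:opt}}

\paragraph{Two Rectangles.}
Let $\eps=\min(\beta,1)/13$. Choose orthonormal coordinates with the origin at the center of the unit square and with $O=(-d,0)$ for some $d\ge0$. Define
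\[A=V\cap\big([0,\eps]\times[0,\eps^5]\big),\qquad
B=V\cap\big((\eps,2\eps]\times[0,\eps^3]\big),\qquad
C=V\setminus(A\cup B).\]
Both rectangles lie within distance $3\eps<\frac12$ of the origin, hence inside the square. By~\eqref{eq:bhh}, the sizes $a=|A|$ and $b=|B|$ satisfy $a=(\eps^6+o(1))n$ and $b=(\eps^4+o(1))n$, and
\begin{equation}\label{eq:saving}
\tau(B)+\tau(C)=(\beta-\beta\eps^6+o(1))\sqrt n.
\end{equation}

\paragraph{Serving $B$ and $C$.}
Serve $C$ by ITP applied to an optimal tour, at cost at most $\rad(C)+\tau(C)$. Do the same for $B$, but reserve $s=\lceil ka/(a+b)\rceil$ places in each vehicle, that is, use capacity $k-s$. Note that $k/(k-s)=1+\eps^2+o(1)$. By Lemma~\ref{lem:itp}, the routes for $B$ cost at most
\[\tau(B)+\frac{k}{k-s}\,\rad(B)=\tau(B)+\rad(B)+\eps^2\,\rad(B)+o(\sqrt n).\]
Since $\ell\le d+3\eps$ on $B$ and $\ell\ge d$ on $A$, the cost of the reservation is
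\begin{equation}\label{eq:reserve}
\eps^2\,\rad(B)\le\big(2\eps^6(d+3\eps)+o(1)\big)\sqrt n\le\rad(A)+(6\eps^7+o(1))\sqrt n.
\end{equation}
The number $q$ of routes for $B$ satisfies $\frac b{k-s}\le q\le\frac b{k-s}+2$. Thus, a.a.s., $q\le2\eps^4\sqrt n$ and $s\le\eps^2\sqrt n$. There are enough reserved places for all of $A$, because $qs\ge bs/(k-s)\ge a$ by the choice of $s$.

\paragraph{Picking Up $A$.}
Sort $A$ by second coordinate and split it into $q$ consecutive, possibly empty, groups of at most $s$ customers. Let $h_j$ be the vertical extent of the $j$th group (zero if it is empty), so that $\sum_jh_j\le\eps^5$.

Let $z\in B$ be the first customer of the $j$th route for $B$. Replace the edge $Oz$ by the path that leaves $O$, visits the $j$th group from left to right, and ends at $z$. The length of this path is at most its horizontal movement plus its vertical movement. The path never moves left, so its horizontal movement is at most $\delta(O,z)$. Its vertical movement is at most $\eps^3$ on the first edge, $\eps^3$ on the last edge, and $sh_j$ in between. Therefore all of $A$ is picked up at an extra cost of at most
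\begin{equation}\label{eq:detour}
\sum_{j=1}^q(2\eps^3+sh_j)\le2\eps^3q+\eps^5s\le5\eps^7\sqrt n.
\end{equation}

\paragraph{Total Cost.}
The routes are feasible and serve all of $V$. By~\eqref{eq:saving}, \eqref{eq:reserve}, and~\eqref{eq:detour},
\[\OPT\le\rad+\big(\beta-\beta\eps^6+11\eps^7+o(1)\big)\sqrt n.\]
Since $\beta\ge13\eps$, the lemma holds with $c_1=\eps^7$. \qed

\subsection{Proof of Lemma~\ref{lem:tight}}

Divide the unit square into $g^2$ equal square cells, each of diameter $D=\sqrt2/g$. For each cell, take an optimal tour on its customers and the depot. Concatenate these tours and skip the intermediate visits to the depot to obtain $T$. By~\eqref{eq:bhh}, both $\tau$ and the sum of the costs of the $g^2$ tours equal $(\beta+o(1))\sqrt n$. The cost of $T$ lies between the two, which proves the first claim.

Now consider any solution $S_i$, and let $U$ be the set of customers in one cell. A.a.s., $|U|\ge k$. Let $L_U=\max_{x\in U}\ell(x)$. The customers of $U$ are consecutive on $T$, so $S_i$ cuts at least $\lfloor(|U|-1)/k\rfloor\ge|U|/k-1$ edges with both ends in $U$. By the triangle inequality, each of these cuts adds at least $(2L_U-3D)_+$. Together they add at least
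\[\Big(\frac{|U|}k-1\Big)(2L_U-3D)\ge\rad(U)-\frac{3D|U|}k-2L_U.\]
Summing over the $g^2$ cells, and using that all other cuts add a nonnegative amount, we get
\[\ITP(T)\ge\cost(T)+\rad-\frac{3Dn}k-O(1)=\rad+(\beta-3D+o(1))\sqrt n.\]
The second claim follows since $3D<5/g$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Take the tour $T$ of Lemma~\ref{lem:tight} with $g=\lceil10/c_1\rceil$. For every constant $\alpha>1$, it is a.a.s.\ $\alpha$-approximate. By Lemmas~\ref{lem:opt} and~\ref{lem:tight}, a.a.s.,
\[\ITP(T)-\OPT\ge\frac{c_1}2\sqrt n
\qquad\text{and}\qquad
\OPT\le\rad+\beta\sqrt n\le(3L+\beta)\sqrt n,\]
where $L$ is the maximum of $\ell$ over the unit square. The theorem holds with $c_0=c_1/(6L+2\beta)$. \qed

\section{Upper Bound on the Approximation Ratio}\label{sec:upper}

We show that $\OPT$ exceeds $\rad$ by a constant fraction of $\tau$, unless $k$ is so small that the factor $1-\frac1k$ in Lemma~\ref{lem:itp} provides the gain. For $r\ge0$, define
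\[Z_r=\sum_{\{x,y\}\subseteq V}\big(r-\delta(x,y)\big)_+,\]
where the sum is over unordered pairs of distinct customers.

\subsection{Structural Analysis}

\begin{lemma}\label{lem:structure}
In any metric space, and for any $r\ge0$,
\[\OPT\ge\rad+\frac r2\Big(n-\frac{2n}k-1\Big)-Z_r.\]
\end{lemma}

\begin{proof}
Two routes with at most $k/2$ customers each can be merged at no extra cost. So some optimal solution has $q\le2n/k+1$ routes and visits each customer once.

Let $P=(O,y_1,\dots,y_m,O)$ be one of its routes, and let $z_P=\sum_{t=1}^{m-1}(r-\delta(y_t,y_{t+1}))_+$. Any two customers $y_i,y_j$ split $P$ into a part from the depot, a middle part with $|i-j|$ edges, and a part back to the depot. Hence
\[\cost(P)\ge\ell(y_i)+\ell(y_j)+|i-j|\,r-z_P.\]
Given $i$, choose $j\equiv i+\lfloor m/2\rfloor\pmod m$. Then $|i-j|\ge(m-1)/2$, and $i\mapsto j$ is a permutation of $\{1,\dots,m\}$. Averaging over $i$ gives
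\[\cost(P)\ge\frac2m\sum_{i=1}^m\ell(y_i)+\frac r2(m-1)-z_P.\]
Now use $m\le k$ and sum over the routes. The terms $m-1$ add up to $n-q$, and $\sum_Pz_P\le Z_r$ because no pair of customers is counted twice.
\end{proof}

\subsection{Probabilistic Analysis}

\begin{lemma}\label{lem:pairs}
Let $r=1/(2\sqrt n)$. Then $Z_r\le\frac\pi{48}\sqrt n+n^{1/4}$, a.a.s.
\end{lemma}

\begin{proof}
Identify opposite sides of the square and measure distances on the resulting torus. This can only increase $Z_r$. For any fixed $x$ and uniform $y$, the law of $(r-\delta(x,y))_+$ now does not depend on $x$, and its mean is $\int_0^r(r-t)\,2\pi t\,dt=\pi r^3/3$. In particular, the terms of $Z_r$ are pairwise independent: for two terms that share a customer, condition on that customer. Each term lies in $[0,r]$, so
\[\mathbb E[Z_r]\le\frac{n^2}2\cdot\frac{\pi r^3}3=\frac\pi{48}\sqrt n
\qquad\text{and}\qquad
\mathrm{Var}[Z_r]\le r\,\mathbb E[Z_r]<1.\]
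Chebyshev's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Since $\frac14-\frac\pi{48}>0.1845$, Lemmas~\ref{lem:structure} and~\ref{lem:pairs} show that a.a.s., for all $k$,
\begin{equation}\label{eq:gap}
\OPT-\rad\ge\Big(0.1845-\frac1{2k}\Big)\sqrt n.
\end{equation}

Next, we bound $\tau$ by the classical strip construction (see~\cite{Few}). Divide the square into $h=\lceil\sqrt n\rceil$ horizontal strips of equal height. Snake along their midlines, at cost at most $h+1$. Visit each customer by a vertical round trip from its midline, at cost at most $1/h$, and join the two ends of the path to the depot. This gives $\tau\le2\sqrt n+O(1)$. So for large $n$ we have $\tau\le\kappa\sqrt n$ with $\kappa=2.05$.

As $\OPT-\rad\ge0$ and $\kappa\ge\frac12$, inequality~\eqref{eq:gap} yields
\[\OPT-\rad\ge(\OPT-\rad)\,\frac\tau{\kappa\sqrt n}\ge\Big(\frac{0.1845}\kappa-\frac1k\Big)\tau.\]
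Let $T$ be an $\alpha$-approximate tour. Using Lemma~\ref{lem:itp} and $\alpha\ge1$, then the inequality above, and finally $\tau\le\OPT$, we obtain
\begin{equation}\label{eq:final}
\ITP(T)\le\rad+\Big(\alpha-\frac1k\Big)\tau
\le\OPT+\Big(\alpha-\frac{0.1845}\kappa\Big)\tau
\le\Big(1+\alpha-\frac{0.1845}\kappa\Big)\OPT.
\end{equation}
Since $0.1845/2.05=0.09$, the theorem follows. \qed

\begin{remark}
It is known that $\beta<0.922$~\cite{BHH,St}. By~\eqref{eq:bhh}, we may therefore take $\kappa=0.922$ in~\eqref{eq:final}, which improves the ratio to $0.8+\alpha$.
\end{remark}

\subsection{Generalization to Multiple Depots}

The extension to several depots given in~\cite{MZ} also follows. Suppose that there are $p$ fixed depots, and that each route must return to the depot it left. The algorithm assigns each customer to a nearest depot and runs ITP on each part with an $\alpha$-approximate tour.

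Let $\ell(x)$ be the distance from $x$ to a nearest depot, and let $\tau$ now be the sum of the $p$ optimal tour costs. In Lemma~\ref{lem:structure}, the only change is that $q\le2n/k+p$, so~\eqref{eq:gap} still holds. Applying~\eqref{eq:bhh} to the Voronoi cells of the depots gives $\tau=(\beta+o(1))\sqrt n$. Linking the depots turns any solution into a single tour at extra cost $O(1)$, so $\tau\le(1+o(1))\OPT$. Hence~\eqref{eq:final} holds with $\kappa=0.922$, up to an additive $o(1)$ in the ratio. Since $0.1845/0.922>0.2$, the ratio is a.a.s.\ at most $0.8+\alpha$ for every constant $\alpha\ge1$.

\end{document}
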